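\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\splu}{\vec{s}_{\mathrm{plu}}}
\newcommand{\sborda}{\vec{s}_{\mathrm{Borda}}}
\newcommand{\sstar}{\vec{s}^{\,*}_t}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Limits of Improvement Feedback in Voting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under improvement feedback, a voter who is shown a candidate replies with a better one, at most $t$ positions higher in their ranking. Micha and Varsamis characterized the positional scoring rules that such replies determine, when the replies are uniformly distributed or when $t\le m/2-2$, where $m$ is the number of candidates. We give a one-page proof of their theorem. It rests on one observation: if a profile treats all candidates but one symmetrically, then its feedback depends on only two numbers. The proof has no case analysis and applies to every $t$ and every feedback distribution, which answers a question they left open. The same profiles give their impossibility results for Condorcet-consistent rules. We also determine the optimal probability of finding the Condorcet winner in the one case that those results exclude.
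\end{abstract}

\section{Introduction}

Voting rules are usually defined on complete rankings, but with many candidates one can only ask each voter a small question. \citet{micha2025computing} study \emph{improvement feedback}, in which the voter is handed a candidate and returns one that they like somewhat more, much as a user edits a draft produced by a language model. The algorithm learns the distribution of the reply to each of the $m$ possible queries, and must name the winner.

Two scores can be read off these distributions. A voter returns the queried candidate only when it is their favorite, and this reveals the plurality score. The total frequency with which a candidate is offered as an improvement is a second positional score, whose scoring vector we call $\sstar$. The main theorem of \citet{micha2025computing} says that nothing else is available: for a scoring vector outside the span of these two, no algorithm beats a uniformly random guess in the worst case.

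Their proof builds profiles whose feedback is unchanged when two candidates are swapped. For general feedback distributions, the construction keeps these two candidates more than $t$ positions apart, and this leads to the hypothesis $t\le m/2-2$. Further constructions remove the hypothesis for the uniform distribution. It is natural to ask:
\begin{quote}
Is there a direct reason why only these two scores are learnable, and does it apply for every $t$?
\end{quote}

\subsection{Our Contribution}

We give such a reason. Place one candidate $c$ at a random position and order the others uniformly at random. In Section~\ref{sec:profiles}, we observe that the feedback of this profile has only five kinds of entries, and that all five are fixed by the two observable scores of $c$. We may therefore start from the uniform profile and shift the position of $c$ in any direction that preserves those two scores, and the algorithm will see no change. For a scoring vector outside their span, one such direction makes $c$ the unique winner.

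In Section~\ref{sec:positional}, we deduce the characterization of positional scoring rules for all $m$, all $t$ and all feedback distributions. This contains Theorems~4.4 and~4.6 of \citet{micha2025computing}.\footnote{Numbered statements of that paper refer to its arXiv version of February 2025.} The proof consists of Section~\ref{sec:profiles} and the few lines of Section~\ref{sec:positional}, and it uses no outside result.

In Section~\ref{sec:condorcet}, we apply the same profiles to the Borda vector and obtain their Theorems~5.3 and~5.5: the Condorcet winner cannot be found with probability above $1/m$, apart from one exceptional family of feedback distributions. Again there is no restriction on $t$, and for uniform feedback the requirement $m\ge13$ becomes $m\ge5$. Together, the two sections settle the first open question of their paper. Appendix~\ref{app:exceptional}, which the main results do not need, shows that for the exceptional family the optimal probability is exactly $1/(m-1)$ when $m\ge4$.

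\subsection{Related Work}

The model, the characterization and its positive half are due to \citet{micha2025computing}, as is the exceptional condition for Condorcet winners. Theirs is the only earlier proof that we know of. It proceeds in three stages. It first verifies swap-invariance for a three-parameter family of profiles, and for two further constructions in the uniform case. It then chains the resulting equations between the ratios of the entries of $\vec s$ and $\sstar$. Finally, it symmetrizes to obtain $m$ indistinguishable profiles with different winners. Condorcet winners require a second analysis of the symmetrization and another case distinction. Lemmas~\ref{lem:symmetric} and~\ref{lem:shift} below take the place of all these steps.

The symmetrization comes from \citet{halpern2024computing}, who characterized the scoring rules computable from $t$-wise comparisons. We owe to them the plan of hiding $m$ different winners behind the feedback of the uniform profile, as well as Lemma~\ref{lem:guess}. Their symmetrized profiles are in fact of the form that we use. The difference is that we parametrize this form directly and compute its feedback, so that no swap-invariant profile has to be found.

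Perturbing a profile in a direction that some tallies cannot see is a standard technique in the geometry of voting \citep{saari1984ultimate,saari1999explaining}. In particular, scoring vectors that are linearly independent modulo constants can produce unrelated outcomes; see \citet[Theorem~1]{daugherty2009voting}. Lemma~\ref{lem:shift} is an elementary instance of this principle. The principle controls only scores, however, while here the algorithm sees $m^2$ probabilities. Lemma~\ref{lem:symmetric} closes that gap.

\section{Model}

We follow \citet{micha2025computing}. Let $M$ be a set of $m\ge2$ candidates, and write $[k]=\{1,\dots,k\}$. A ranking is a bijection $\sigma:[m]\to M$, so $\sigma^{-1}(a)$ is the position of $a$. We write $a\succ_\sigma b$ when $\sigma^{-1}(a)<\sigma^{-1}(b)$. A \emph{preference profile} $D$ is a probability distribution over rankings, and $U$ denotes the uniform one.

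\paragraph{Voting Rules.}
A scoring vector $\vec s\in\mathbb R^m$ gives candidate $a$ the score
\[
sc_{\vec s}(a,D)=\mathbb E_{\sigma\sim D}\big[s_{\sigma^{-1}(a)}\big],
\]
and the winners under $\vec s$ are the candidates of maximum score. Adding a constant to $\vec s$ does not affect the winners, so we always normalize $s_m=0$. Plurality has $\splu=(1,0,\dots,0)$ and Borda count has $\sborda=(m-1,m-2,\dots,0)$. A candidate $c$ is the \emph{Condorcet winner} if $\Pr_{\sigma\sim D}[c\succ_\sigma x]>1/2$ for all $x\ne c$. A rule is \emph{Condorcet-consistent} if it elects this candidate on every profile that has one.

\paragraph{Improvement Feedback Distribution.}
Fix $t\in[m-1]$. A voter who is queried about their $i$-th candidate replies with their $j$-th candidate with probability $p^t_{i,j}$. We have $p^t_{1,1}=1$, and for $i>1$ the probability vector $(p^t_{i,j})_{j\in[m]}$ is supported on $\max(1,i-t)\le j\le i-1$. The feedback distribution is \emph{uniform} if each of these vectors is uniform on that range. Put
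\[
P^t_i=\sum_{j>i}p^t_{j,i}
\qquad\text{and}\qquad
\sstar=(P^t_1,\dots,P^t_m),
\]
and note that $P^t_m=0$.

\paragraph{Improvement Feedback Queries.}
The probability that a query about $x$ is answered by $y$ is
\[
Q_D(x,y)=\mathbb E_{\sigma\sim D}\big[p^t_{\sigma^{-1}(x),\,\sigma^{-1}(y)}\big].
\]
Each row of the matrix $Q_D$ sums to $1$. An algorithm, which may be randomized, knows the numbers $p^t_{i,j}$, receives $Q_D$ exactly, and outputs a candidate.

\paragraph{$t$-Indistinguishable Preference Profiles.}
We call $D$ and $D'$ \emph{$t$-indistinguishable} when $Q_D=Q_{D'}$.

\section{Main \texorpdfstring{$t$}{t}-Indistinguishable Preference Profiles}\label{sec:profiles}

We first record the two scores that the feedback reveals, as observed by \citet[Lemma~4.3]{micha2025computing}.

\begin{lemma}\label{lem:visible}
For every profile $D$ and candidate $a$,
\[
Q_D(a,a)=sc_{\splu}(a,D)
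\qquad\text{and}\qquad
\sum_{x\ne a}Q_D(x,a)=sc_{\sstar}(a,D).
\]
\end{lemma}

\begin{proof}
A ranking with $a$ at position $i$ contributes $p^t_{i,i}$ to the first quantity, and this is $1$ if $i=1$ and $0$ otherwise. It contributes $\sum_{j\ne i}p^t_{j,i}=P^t_i$ to the second. Now average over $D$.
\end{proof}

For a candidate $c$ and a probability vector $\vec w\in\mathbb R^m$, let $D_{c,\vec w}$ be the following profile:
\begin{enumerate}
\item Put $c$ at position $i$ with probability $w_i$.
\item Fill the other positions with the other candidates in a uniformly random order.
\end{enumerate}
Then $sc_{\vec s}(c,D_{c,\vec w})=\ip{\vec w}{\vec s}$ for every $\vec s$. For $\vec u=(1/m,\dots,1/m)$ we have $D_{c,\vec u}=U$, whichever candidate $c$ is.

\begin{lemma}\label{lem:symmetric}
The feedback matrix of $D_{c,\vec w}$ depends on $\vec w$ only through $\alpha=\ip{\vec w}{\splu}$ and $\beta=\ip{\vec w}{\sstar}$.
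\end{lemma}

\begin{proof}
Call the matrix $Q$. It is unchanged by any relabeling of the candidates other than $c$. Hence, for distinct $x,y\in M\setminus\{c\}$,
\begin{align*}
Q(c,c)&=\alpha &&\text{by Lemma~\ref{lem:visible},}\\
Q(x,c)&=\beta/(m-1) &&\text{by Lemma~\ref{lem:visible},}\\
Q(c,x)&=(1-\alpha)/(m-1) &&\text{as row $c$ sums to $1$,}\\
Q(x,x)&=(1-\alpha)/(m-1) &&\text{as the plurality scores sum to $1$,}\\
Q(x,y)&=\big(1-Q(x,x)-Q(x,c)\big)/(m-2) &&\text{as row $x$ sums to $1$.}
\end{align*}
These are all the entries of $Q$; the last kind does not occur when $m=2$.
\end{proof}

Next, we raise the score of $c$ while keeping $\alpha$ and $\beta$ fixed.

\begin{lemma}\label{lem:shift}
For every scoring vector $\vec s\notin\spn(\splu,\sstar)$, there is a probability vector $\vec w$ such that $\ip{\vec w}{\vec s}>\ip{\vec u}{\vec s}$ and, for every $c\in M$, the profiles $D_{c,\vec w}$ and $U$ are $t$-indistinguishable.
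\end{lemma}

\begin{proof}
Let $W=\spn(\vec u,\splu,\sstar)$. The vectors $\vec s$, $\splu$ and $\sstar$ have last coordinate $0$ and $\vec u$ does not, so $\vec s\notin W$. The orthogonal projection $\vec v$ of $\vec s$ onto $W^\perp$ is therefore nonzero. Put $\vec w=\vec u+\varepsilon\vec v$, with $\varepsilon>0$ small enough that all entries are nonnegative. Since $\vec v\perp\vec u$, the entries sum to $1$. Since $\vec v\perp\splu$ and $\vec v\perp\sstar$, Lemma~\ref{lem:symmetric} shows that $D_{c,\vec w}$ has the same feedback as $D_{c,\vec u}=U$. Finally, $\ip{\vec w}{\vec s}=\ip{\vec u}{\vec s}+\varepsilon\|\vec v\|^2$.
\end{proof}

The last ingredient is the pigeonhole argument of \citet{halpern2024computing}.

\begin{lemma}\label{lem:guess}
Suppose that $k$ profiles are pairwise $t$-indistinguishable, that each has a unique winner, and that these winners are distinct. Then every algorithm outputs the winner with probability at most $1/k$ on one of the profiles.
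\end{lemma}

\begin{proof}
The algorithm has the same output distribution on all $k$ profiles, and this distribution gives mass at most $1/k$ to one of the $k$ winners.
\end{proof}

\section{Positional Scoring Rules}\label{sec:positional}

We can now prove the main theorem. General and uniform feedback distributions need no separate treatment.

\begin{theorem}\label{thm:positional}
For any $m\ge2$, any $t\in[m-1]$, any $t$-improvement feedback distribution and any scoring vector $\vec s$:
\begin{enumerate}
\item If $\vec s\in\spn(\splu,\sstar)$, then all scores under $\vec s$, and hence the winners, can be computed from the feedback on every profile.
\item If $\vec s\notin\spn(\splu,\sstar)$, then for every randomized algorithm there is a profile with a unique winner under $\vec s$, which the algorithm outputs with probability at most $1/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Lemma~\ref{lem:visible}, because scores are linear in $\vec s$.

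For the second part, take $\vec w$ from Lemma~\ref{lem:shift}. In any profile, the average score of the $m$ candidates is $\ip{\vec u}{\vec s}$. In $D_{c,\vec w}$, the score $\ip{\vec w}{\vec s}$ of $c$ is above this average and the other candidates are tied, so $c$ is the unique winner. The $m$ profiles $\{D_{c,\vec w}\}_{c\in M}$ all have the feedback of $U$, and Lemma~\ref{lem:guess} completes the proof.
\end{proof}

For example, let $m=4$ and $t=1$, so that $\sstar=(1,1,1,0)$, and take $\vec w=(\frac14,\frac12,0,\frac14)$. Then $\alpha=\frac14$ and $\beta=\frac34$, just as for $\vec u$. Yet $c$ has Borda score $\frac74$, against an average of $\frac32$.

\section{Condorcet-Consistent Rules}\label{sec:condorcet}

In $D_{c,\vec w}$, candidate $c$ does equally well against all opponents. An above-average Borda score is therefore enough to make $c$ the Condorcet winner, and no new construction is needed.

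\subsection{General \texorpdfstring{$t$}{t}-Improvement Feedback Distribution}

Call a feedback distribution \emph{exceptional} if $\sborda\in\spn(\splu,\sstar)$. Comparing coordinates $2,\dots,m$ shows that this holds exactly when, for some $\lambda>0$,
\begin{equation}\label{eq:exceptional}
P^t_i=\lambda(m-i)\qquad\text{for all } i\in\{2,\dots,m\}.
\end{equation}
This is the case excluded by \citet[Lemma~5.4]{micha2025computing}, who write it as $P^t_i/P^t_{i+1}=(m-i)/(m-i-1)$ for $2\le i\le m-2$.

\begin{theorem}\label{thm:condorcet}
Fix any $m\ge2$, any $t\in[m-1]$ and any $t$-improvement feedback distribution that is not exceptional. For every randomized algorithm there is a profile with a Condorcet winner, which the algorithm outputs with probability at most $1/m$.
\end{theorem}

\begin{proof}
Take $\vec w$ from Lemma~\ref{lem:shift} with $\vec s=\sborda$. In $D_{c,\vec w}$, given that $c$ is at position $i$, any fixed $x\ne c$ lies below $c$ with probability $(m-i)/(m-1)$. Hence
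\begin{equation}\label{eq:pairwise}
\Pr_{\sigma\sim D_{c,\vec w}}[c\succ_\sigma x]=\frac{\ip{\vec w}{\sborda}}{m-1},
\end{equation}
and this exceeds $\ip{\vec u}{\sborda}/(m-1)=1/2$. So $c$ is the Condorcet winner of $D_{c,\vec w}$ for every $c\in M$, and Lemma~\ref{lem:guess} applies.
\end{proof}

\subsection{Uniform \texorpdfstring{$t$}{t}-Improvement Feedback Distribution}

For uniform feedback, it only remains to rule out~\eqref{eq:exceptional}.

\begin{theorem}\label{thm:uniform}
For any $m\ge5$ and any $t\in[m-1]$, the uniform $t$-improvement feedback distribution is not exceptional. The conclusion of Theorem~\ref{thm:condorcet} therefore holds for it.
\end{theorem}

\begin{proof}
Here $P^t_i=\sum_{j=i+1}^{\min(m,i+t)}1/\min(t,j-1)$. Suppose that~\eqref{eq:exceptional} holds. Then
\[
P^t_2-P^t_3=P^t_3-P^t_4=P^t_{m-1}=1/t.
\]
If $t\le2$, this is false because $P^t_2=P^t_3=1$. If $t\ge3$, then for $i\in\{2,3\}$ the difference $P^t_i-P^t_{i+1}$ is $1/i$ or $1/i-1/t$, according to whether $i+t+1>m$ or not. It equals $1/t$ only if $t\in\{i,2i\}$. But $t$ cannot lie in both $\{2,4\}$ and $\{3,6\}$.
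\end{proof}

\section{Discussion}

The argument also bears on two extensions proposed by \citet{micha2025computing}. Suppose first that the algorithm is given all pairwise comparison probabilities as well. It can then compute Borda scores. Add $\sborda$ to the space $W$ in Lemma~\ref{lem:shift}. By~\eqref{eq:pairwise} and symmetry, every pairwise comparison in $D_{c,\vec w}$ is now a tie, as it is in $U$. So Theorem~\ref{thm:positional} holds for this hybrid feedback with $\spn(\splu,\sstar,\sborda)$ in place of $\spn(\splu,\sstar)$.

Suppose next that voters have different values of $t$, which are unobserved and independent of their rankings. The average of their feedback distributions is an $(m-1)$-improvement feedback distribution, so Theorems~\ref{thm:positional} and~\ref{thm:condorcet} apply to it. We do not address the case in which a voter's value of $t$ is correlated with their ranking.

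\appendix

\section{Condorcet Winner and Exceptional Distributions}\label{app:exceptional}

Exceptional distributions exist for every $m$. For instance, take $t=m-1$ and $0<\lambda\le1/m$, put $p^t_{i,j}=\lambda$ for $2\le j<i$, and give the remaining probability to $j=1$. For exceptional distributions, \citet[Appendix~C]{micha2025computing} use Borda scores to show that there cannot be $m$ indistinguishable profiles with distinct Condorcet winners. They also prove that no algorithm is always correct when $m\ge6$ and $t\le m-4$. Together with Theorem~\ref{thm:condorcet}, the following result extends this last statement to all $m\ge4$ and all $t$.

\begin{theorem}
For any $m\ge4$, any $t\in[m-1]$ and any exceptional $t$-improvement feedback distribution:
\begin{enumerate}
\item Some algorithm outputs the Condorcet winner with probability $1/(m-1)$ on every profile that has one.
\item For every randomized algorithm there is a profile with a Condorcet winner, which the algorithm outputs with probability at most $1/(m-1)$.
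\end{enumerate}
\end{theorem}

\begin{proof}
We use the identity $sc_{\sborda}(c,D)=\sum_{x\ne c}\Pr_{\sigma\sim D}[c\succ_\sigma x]$. It implies the classical fact that the Borda score of a Condorcet winner exceeds the average $(m-1)/2$. For the first part, compute the Borda scores by Theorem~\ref{thm:positional}, discard one candidate of lowest score, and choose uniformly among the rest.

For the second part, fix a candidate $z$. Let $B$ be the equal mixture of $U$ and the uniform distribution over the rankings that put $z$ last. For each $c\ne z$, we construct a profile $B^c$ that has the feedback of $B$ and has $c$ as its Condorcet winner. Lemma~\ref{lem:guess} with $k=m-1$ then finishes the proof.

\paragraph{Construction.}
Let $(\gamma_2,\gamma_3,\gamma_4)=(3,-5,2)$. Start from the distribution of the pair of positions $(\sigma^{-1}(c),\sigma^{-1}(z))$ under $B$, which gives every pair of distinct positions positive probability. For all $1\le i<j\le4$, add $\varepsilon\gamma_j$ to the probability of $(i,j)$ and subtract it from that of $(j,i)$. For small $\varepsilon\in(0,1/4)$, the result is a probability distribution. In $B^c$, we place $c$ and $z$ according to it and order the others uniformly at random.

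Passing from $B$ to $B^c$ changes the expectation of a function $F(\sigma^{-1}(c),\sigma^{-1}(z))$ by
\[
\varepsilon\sum_{j=2}^4\gamma_jS_j,
\qquad\text{where}\quad S_j=\sum_{i<j}\big(F(i,j)-F(j,i)\big).
\]
We need four instances:
\begin{center}
\begin{tabular}{llll}
\toprule
Quantity & $F(i,j)$ & $(S_2,S_3,S_4)$ & Change\\
\midrule
$Q(z,c)$ & $p^t_{j,i}$ & $(1,1,1)$ & $0$\\
plurality score of $c$ & $\mathbf 1[i=1]$ & $(1,1,1)$ & $0$\\
Borda score of $c$ & $m-i$ & $(1,3,6)$ & $0$\\
$\Pr[c\succ_\sigma z]$ & $\mathbf 1[i<j]$ & $(1,2,3)$ & $-\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}
Exchanging the arguments of $F$ negates the change, so $Q(c,z)$ and the plurality and Borda scores of $z$ are unchanged as well. By~\eqref{eq:exceptional}, we have $\sstar\in\spn(\splu,\sborda)$, so the $\sstar$-scores of $c$ and $z$ are also unchanged.

\paragraph{Indistinguishability.}
The feedback matrices of $B$ and $B^c$ thus agree on $\{c,z\}\times\{c,z\}$, and by Lemma~\ref{lem:visible} they have the same sums in columns $c$ and $z$. Both are invariant under relabeling the other $m-2$ candidates. As in Lemma~\ref{lem:symmetric}, this fixes all remaining entries. For $a\in\{c,z\}$ and distinct $x,y\notin\{c,z\}$, the sum of column $a$ determines $Q(x,a)$, the sum of row $a$ determines $Q(a,x)$, and the sum of the plurality scores determines $Q(x,x)$. The sum of row $x$ then determines $Q(x,y)$.

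\paragraph{The Winner.}
Under $B$, candidate $c$ is above $z$ with probability $3/4$, and above each $x\notin\{c,z\}$ with probability $1/2$. Under $B^c$, the first probability is $3/4-\varepsilon>1/2$. The Borda score of $c$ is unchanged, so by symmetry each of the other probabilities is $1/2+\varepsilon/(m-2)$. Hence $c$ is the Condorcet winner of $B^c$.
\end{proof}

\end{document}
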